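\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\DK}{\mathcal D_K}
\allowdisplaybreaks

\title{$L^\infty$ bounds and asymptotic behavior for large radial data in the critical doubly degenerate nutrient taxis system in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the no-flux problem for
\[
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^2v\nabla v)+\ell uv,\qquad v_t=\Delta v-uv,
\]
with arbitrary $\chi>0$ and $\ell\ge0$. Large-data boundedness for this quadratic sensitivity has been known in dimensions $n\le3$ only. In a ball of any dimension, we prove that all radially symmetric Lipschitz data, however large, give rise to a global bounded weak solution which stabilizes exponentially. The same holds for small non-symmetric perturbations of such data. The proof has two parts. The first needs no symmetry and reduces boundedness to a Poincar\'e inequality with the nutrient as weight. The second is a one-sided estimate for the radial derivative of the nutrient which depends only logarithmically on the maximum of $u$.
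\end{abstract}

{\small\noindent\textbf{\textit{Keywords:}} Degenerate diffusion; Nutrient taxis; Boundedness; Critical exponent\\
\textbf{\textit{Mathematics Subject Classification:}} 35B40, 35B45, 35K59, 35K65, 92C17}

\section{Introduction}

Our subject is the initial-boundary value problem
\begin{equation}\label{sys}
\begin{cases}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^2v\nabla v)+\ell uv, & x\in\Omega,\ t>0,\\
v_t=\Delta v-uv, & x\in\Omega,\ t>0,\\
(uv\nabla u-\chi u^2v\nabla v)\cdot\nu=\nabla v\cdot\nu=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\mathbb R^n$, $n\ge3$, is a smoothly bounded convex domain, $\chi>0$ and $\ell\ge0$.

Here $u$ is the density of a colony of \emph{Bacillus subtilis} and $v$ is the concentration of its nutrient. The model without taxis is due to Kawasaki et al.\ \cite{Kaw}, and the taxis term was added by Leyva, M\'alaga and Plaza \cite{LMP}. Since the diffusivity $uv$ vanishes with either unknown, much of the literature replaces the factor $u^2$ in the taxis term by $u^\alpha$ with $\alpha<2$. The value $\alpha=2$ is the one in the model. It is commonly called critical, because it gives the diffusive and the tactic flux the same homogeneity in $u$.

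For $\alpha=2$ and $n=1$, global solutions were constructed in \cite{W21}. In the plane, the range $\alpha<2$ was treated in \cite{Li,W24}, and the case $\alpha=2$ in \cite{W22} for small signals and in \cite{ZL} for large data. In three dimensions, various ranges of $\alpha<2$ were covered in \cite{Li,DHW,TY,Le1}. Very recently Le \cite{Le2} reached $\alpha=2$ for $n=3$, assuming $\io\ln u_0>-\infty$. Much less is known in higher dimensions. Unless the system is modified, for instance by strong logistic damping as in \cite{Pan}, the best large-data result known to us is that of \cite{Le1}. It requires $1\le\alpha<\frac52-\frac n4$, and thus gives nothing for $n\ge6$. By contrast, bounded weak solutions of \eqref{sys} are unique in every dimension \cite{W26}, and the non-degenerate chemotaxis-consumption system is now known to be globally solvable in every dimension \cite{SWY}.

The question raised in \cite{Le1} is whether uniform $L^\infty$ bounds hold in a general dimension. For $\alpha=2$ the known method ends at $n=3$. It has to control $\io u^2v$, whereas the interpolation inequality of \cite{Le1,Le2}, combined with the mass bound, controls only $\io u^{1+4/n}v$. We answer the question for the critical exponent in the radial class, and in a neighborhood of that class. For $K\ge1$, let $\DK$ be the set of pairs $(u_0,v_0)$ with
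\begin{equation}\label{ini}
\|u_0\|_{W^{1,\infty}(\Omega)}\le K,\quad \|v_0\|_{W^{1,\infty}(\Omega)}\le K,\quad u_0\ge0,\quad \io u_0\ge\frac1K,\quad v_0\ge\frac1K .
\end{equation}
Every Lipschitz pair with $0\le u_0\not\equiv0$ and $v_0>0$ in $\bar\Omega$ lies in some $\DK$.

\begin{theorem}\label{thm1}
Let $n\ge3$, $R>0$, $\Omega=B_R(0)\subset\mathbb R^n$, $\chi>0$, $\ell\ge0$ and $K\ge1$. There is $B=B(n,R,\chi,\ell,K)$ with the following property. For all radially symmetric $(u_0,v_0)\in\DK$, problem \eqref{sys} has a unique global weak solution in the sense of Definition \ref{def}. It satisfies
\[
u\in C^0(\bar\Omega\times[0,\infty)),\qquad v\in C^0(\bar\Omega\times[0,\infty))\cap C^{2,1}(\bar\Omega\times(0,\infty)),
\]
as well as $u\ge0$, $v>0$ and
\begin{equation}\label{bd}
\sup_{t\ge0}\big\{\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big\}\le B .
\end{equation}
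\end{theorem}

\begin{remark}
Neither the data nor $\chi$ need be small, and $u_0$ may have compact support. As far as we know, this is the first large-data existence or boundedness result for \eqref{sys} with $n\ge4$.
\end{remark}

\begin{remark}
We do not settle the case of arbitrary non-symmetric data for $n\ge4$, and we do not treat $\alpha>2$. Symmetry enters the a priori bound only through Lemmas \ref{oneside} and \ref{poinc}. In a general convex domain, Proposition \ref{crit} reduces the problem to the single inequality \eqref{H}.
\end{remark}

Each of these solutions approaches a steady state at an exponential rate.

\begin{theorem}\label{thm2}
In the situation of Theorem \ref{thm1} there are $C,c>0$ and a H\"older continuous function $u_\infty\ge0$ with $\io u_\infty=\io u_0+\ell\io v_0$ such that
\[
\|u(\cdot,t)-u_\infty\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\le Ce^{-ct}\qquad\text{for all }t\ge0 .
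\]
\end{theorem}

Exact symmetry is not needed.

\begin{theorem}\label{thm3}
Let $n,R,\chi,\ell,K$ be as in Theorem \ref{thm1}. There is $\delta>0$ such that the conclusions of Theorems \ref{thm1} and \ref{thm2} hold, with a larger $B$, for all $(u_0,v_0)\in\DK$ whose distance in $L^\infty(\Omega)^2$ from the radial elements of $\DK$ is at most $\delta$.
\end{theorem}

We now describe the proof. We use the classical variable $w=ue^{-\chi v}$, which merges the two fluxes, as does the modified entropy of \cite{Le2}. We let $W$ be the maximum of $w$ up to some time and show that $W$ cannot be large. This replaces the bootstrap through $L^p$ norms used in \cite{Le1,Le2}.

The variable $w$ grows through the consumption of nutrient, so the task is to bound $\iint uv$ over the set where $w$ is comparable to $W$. Where $v$ is small, no spatial Poincar\'e inequality is available, and we argue in time instead. Nutrient which is exposed to a density of order $W$ disappears within a time of order $1/W$. Continued consumption therefore forces the density to change on this time scale, and such changes are controlled by the dissipation. We quantify this with an exponential time average in the style of Landes \cite{Lan}. The average is taken over the future, since the Li--Yau inequality \cite{LY} compares $v$ with its future values. This gains a factor of the size of $v$.

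Where $v$ is not small, the danger is a small nutrient-rich island, sealed off by a depleted layer, in which the population is trapped. We exclude such islands for radial solutions by showing that
\[
\int_0^R(v_r)_-^2\,dr\le C\ln^4W .
\]
The reason is that the flux which steepens $v$ is bounded above by the time derivative of a local logarithmic entropy. This entropy is a weighted and localized relative of the functional $\io\ln u$ used in \cite{W21,Le2}. The device of integrating a flux in time recalls the work of Kazhikhov and Shelukhin \cite{KS} on viscous gases. The two estimates together gain a power of $W$, and De Giorgi's iteration then gives the bound.

Section \ref{S2} introduces the regularized problems and the results we quote. Section \ref{S3} contains the estimates for the nutrient, and Section \ref{S4} the $L^\infty$ bound. Theorem \ref{thm1} is proved in Section \ref{S5}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{S6}.

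\section{Regularized systems and auxiliary results}\label{S2}

\begin{definition}\label{def}
Let $T\in(0,\infty]$. A pair $(u,v)$ of nonnegative functions is a weak solution of \eqref{sys} in $\Omega\times(0,T)$ if
\[
u,\ \tfrac1v\in L^\infty_{loc}(\bar\Omega\times[0,T)),\quad v\in L^\infty_{loc}([0,T);W^{1,\infty}(\Omega)),\quad \nabla u^2\in L^2_{loc}(\bar\Omega\times[0,T)),
\]
and if for all $\varphi\in C_0^\infty(\bar\Omega\times[0,T))$,
\begin{align*}
-\int_0^T\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)&=\int_0^T\!\!\io\Big\{-\tfrac12v\nabla u^2\cdot\nabla\varphi+\chi u^2v\nabla v\cdot\nabla\varphi+\ell uv\varphi\Big\},\\
-\int_0^T\!\!\io v\varphi_t-\io v_0\varphi(\cdot,0)&=-\int_0^T\!\!\io\big\{\nabla v\cdot\nabla\varphi+uv\varphi\big\}.
\end{align*}
It is called global if $T=\infty$.
\end{definition}

We use the following four known facts.

\begin{itemize}
\item[(F1)] \cite[Theorem 1.1]{W26}. In any dimension, if $0\le u_0\in L^\infty(\Omega)$ and if $v_0\in W^{1,\infty}(\Omega)$ is positive in $\bar\Omega$, then \eqref{sys} has at most one weak solution in $\Omega\times(0,T)$.
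\item[(F2)] \cite[Theorem 1.1]{LY}. If $\Omega$ is convex and $h>0$ solves the Neumann heat equation for $t>t_0$, then $\partial_t\ln h\ge-\frac n{2(t-t_0)}$.
\item[(F3)] \cite[Theorem 1.3 and the subsequent remarks]{PV}. Let $0\le y\le C_0$ solve $y_\tau=\nabla\cdot(ay\nabla y-y^2b)+dy$ in $\Omega\times(0,\tau_0)$ with no-flux conditions, where $\tau_0\le C_0$, $1/C_0\le a\le C_0$, $|b|+|d|\le C_0$ and $\|y(\cdot,0)\|_{W^{1,\infty}(\Omega)}\le C_0$. Then $y$ is H\"older continuous in $\bar\Omega\times[0,\tau_0]$, with exponent and norm depending only on $C_0$ and $\Omega$.
\item[(F4)] \cite[Chapter II, Lemma 5.6]{LSU}. Let $A>0$, $b>1$ and $0\le y_{j+1}\le Ab^jy_j^{1+1/n}$ for all $j\ge0$. If $0\le y_0\le A^{-n}b^{-n^2}$, then $y_j\to0$.
\end{itemize}

As in \cite{W22,Le1}, for $\eps\in(0,1)$ we regularize \eqref{sys} by replacing $u_0$ with $u_0+\eps$.

\begin{lemma}\label{local}
Let $(u_0,v_0)\in\DK$ and $\eps\in(0,1)$. There are $T_{\max,\eps}\in(0,\infty]$ and a positive classical solution $(u_\eps,v_\eps)$ of the regularized problem. It is continuous from $[0,T_{\max,\eps})$ into $W^{1,n+1}(\Omega)^2$ and smooth in $\bar\Omega\times(0,T_{\max,\eps})$. If $T_{\max,\eps}<\infty$, then $u_\eps$ is unbounded. Moreover,
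\begin{equation}\label{basic}
v_\eps\le K,\qquad \frac1K\le\io u_\eps(\cdot,t)\le C,\qquad \int_0^{T_{\max,\eps}}\!\!\io u_\eps v_\eps\le C,\qquad \limsup_{t\searrow0}\|\nabla v_\eps(\cdot,t)\|_{L^\infty(\Omega)}\le C,
\end{equation}
with $C=C(\Omega,\ell,K)$. If $\Omega$ is a ball and the data are radial, then so is the solution.
\end{lemma}

\begin{proof}
Local existence follows from Amann's theory \cite{Am}. The extensibility criterion is obtained as in \cite[Lemma 2.1]{W22}, by an argument which does not depend on $n$. Indeed, on a bounded time interval a bound for $u_\eps$ yields, in turn, bounds for $1/v_\eps$ and $\nabla v_\eps$, a H\"older bound for $u_\eps$ by (F3), Schauder bounds for $v_\eps$, a positive lower bound for $u_\eps$ by comparison, and higher regularity of $u_\eps$.

The first three estimates in \eqref{basic} follow from the maximum principle and the identities $\frac d{dt}\io u_\eps=\ell\io u_\eps v_\eps$ and $\frac d{dt}\io v_\eps=-\io u_\eps v_\eps$. The last one follows from Duhamel's formula. Radial symmetry follows from (F1).
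\end{proof}

\section{A priori estimates}\label{S3}

In Sections \ref{S3} and \ref{S4} we fix $(u_0,v_0)\in\DK$, $\eps\in(0,1)$ and $T\in(0,T_{\max,\eps})$. We drop the index $\eps$ and write $\iint$ for integration over $\Omega\times(0,T)$. We put
\[
\rho:=e^{\chi v},\qquad w:=\frac u\rho,\qquad W:=\max_{\bar\Omega\times[0,T]}w,
\]
so that
\begin{equation}\label{weq}
u_t=\nabla\cdot(v\rho^2w\nabla w)+\ell uv,\qquad \partial_\nu w=0,\qquad w\le u\le e^{\chi K}W .
\end{equation}
Since our aim is an upper bound for $W$, we assume throughout that
\[
W\ge4(K+1).
\]
Constants may depend on $\Omega,\chi,\ell,K$ and on exponents introduced below. \emph{They never depend on $\eps$, $T$ or $W$.}

We begin with a consequence of a known weighted gradient inequality, see \cite[Lemma 3.2]{Le1} and the sources given there. We recall its short proof.

\begin{lemma}\label{grad}
Let $p\ge2$ and $\theta:=1-\frac1p$. Then
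\begin{equation}\label{g1}
\sup_{0<t<T}\io v|\nabla\ln v|^{2p}\le CW^p ,
\end{equation}
and every measurable $\xi:\Omega\times(0,T)\to[0,1]$ satisfies
\begin{equation}\label{g2}
\iint\xi\,\frac{|\nabla v|^2}v\le C\Big(W\iint v\xi\Big)^\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $q\ge2$ and $\psi:=\ln v$, so that $\psi_t=\Delta\psi+|\nabla\psi|^2-u$. By convexity, $\partial_\nu|\nabla\psi|^2\le0$. Bochner's identity therefore gives
\begin{align*}
\frac d{dt}\io v|\nabla\psi|^q+q\io v|\nabla\psi|^{q-2}|D^2\psi|^2
&\le q\io u\,\nabla\cdot(v|\nabla\psi|^{q-2}\nabla\psi)\\
&\le C\io uv\big(|\nabla\psi|^q+|\nabla\psi|^{q-2}|D^2\psi|\big).
\end{align*}
From $\io v|\nabla\psi|^{q+2}=-\io v\nabla\cdot(|\nabla\psi|^q\nabla\psi)$ and the Cauchy--Schwarz inequality we get $\io v|\nabla\psi|^{q+2}\le C\io v|\nabla\psi|^{q-2}|D^2\psi|^2$. Hence, by Young's inequality,
\[
\frac d{dt}\io v|\nabla\psi|^q+c\io v|\nabla\psi|^{q+2}\le C\io u^{\frac{q+2}2}v\le CW^{q/2}\io uv .
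\]
We integrate in time and use \eqref{basic}. The choice $q=2p$ gives \eqref{g1}. The choice $q=2p-2$ gives $\iint v|\nabla\ln v|^{2p}\le CW^{p-1}$, and \eqref{g2} follows by H\"older's inequality.
\end{proof}

The nutrient cannot decay at any point at a rate much larger than $W$.

\begin{lemma}\label{time}
With $\mu:=(1+\frac n2)e^{\chi K}W$ we have
\[
v(x,t)\le Ce^{\mu(s-t)}v(x,s)\qquad\text{for all }x\in\bar\Omega\text{ and }0\le t\le s\le T .
\]
\end{lemma}

\begin{proof}
Let $U:=e^{\chi K}W$, so that $0\le u\le U$. If $t<1/U$, the claim follows from $v(x,t)\le K$ and $v(x,s)\ge e^{-Us}/K$.

Otherwise put $t_0:=t-1/U$ and $h(\cdot,s):=e^{(s-t_0)\Delta}v(\cdot,t_0)$, where $e^{\sigma\Delta}$ is the Neumann heat semigroup. By comparison, $e^{-U(s-t_0)}h(\cdot,s)\le v(\cdot,s)\le h(\cdot,s)$ for $s\in[t_0,T]$. Thus by (F2),
\[
v(x,t)\le h(x,t)\le\big(1+U(s-t)\big)^{n/2}h(x,s)\le e^{\frac n2U(s-t)}\,e^{1+U(s-t)}\,v(x,s).\qedhere
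\]
\end{proof}

Our next lemma is the local logarithmic entropy inequality. We write
\[
L:=\ln W\ge1,\qquad \Psi:=\ln(1+w),\qquad \omega:=w-\Psi\ge0 .
\]

\begin{lemma}\label{entropy}
There are functions $h,\beta$, smooth in $\bar\Omega\times(0,T]$, and a function $E\ge0$, all three radial if the solution is radial, such that
\begin{equation}\label{ent}
h_t\ge\nabla\cdot\big(v\rho^2\nabla\omega+\beta\nabla v\big)-E\qquad\text{in }\Omega\times(0,T),
\end{equation}
and such that $|h|+|\beta|\le CL^2$ and $\sup_{0<t<T}\|E(\cdot,t)\|_{L^n(\Omega)}\le CL$.
\end{lemma}

\begin{proof}
Let $N:=\Psi-\frac w{1+w}$, regarded as a function of $w$. Then $0\le N\le\Psi\le CL$ and $N'=\frac w{(1+w)^2}\in[0,1]$. Since $\rho w_t=u_t-\chi\rho wv_t$, we have
\[
(\rho\Psi)_t=\frac{u_t}{1+w}+\chi\rho N(\Delta v-uv).
\]
By \eqref{weq} and the identity $\nabla\omega=\frac w{1+w}\nabla w$,
\[
\frac{u_t}{1+w}\ge\nabla\cdot(v\rho^2\nabla\omega)+v\rho^2N'|\nabla w|^2 .
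\]
By Young's inequality,
\begin{align*}
\chi\rho N\Delta v&=\nabla\cdot(\chi\rho N\nabla v)-\chi^2\rho N|\nabla v|^2-\chi\rho N'\nabla w\cdot\nabla v\\
&\ge\nabla\cdot(\chi\rho N\nabla v)-\chi^2\rho N|\nabla v|^2-v\rho^2N'|\nabla w|^2-\frac{\chi^2}4\frac{|\nabla v|^2}v .
\end{align*}
Hence there is $c_1>0$ with
\begin{equation}\label{e1}
(\rho\Psi)_t\ge\nabla\cdot\big(v\rho^2\nabla\omega+\chi\rho N\nabla v\big)-c_1L\Big(\frac{|\nabla v|^2}v+uv\Big).
\end{equation}

We now remove the last term by means of the second equation. Put $\eta:=W^{-2}$, and define $\Theta$ by $\Theta(0)=0$ and $\Theta'(s)=1+\ln(1+s/\eta)$. On $[0,K]$ we have $1\le\Theta'\le CL$, and
\[
\Theta(v)_t=\nabla\cdot(\Theta'(v)\nabla v)-\frac{|\nabla v|^2}{v+\eta}-\Theta'(v)uv .
\]
With $E_0:=\frac{|\nabla v|^2}v\mathbf 1_{\{v<\eta\}}$ it follows that
\[
\frac{|\nabla v|^2}v+uv\le2\nabla\cdot(\Theta'(v)\nabla v)-2\Theta(v)_t+E_0 .
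\]
Inserting this in \eqref{e1}, we obtain \eqref{ent} with
\[
h:=\rho\Psi-2c_1L\Theta(v),\qquad \beta:=\chi\rho N-2c_1L\Theta'(v),\qquad E:=c_1LE_0 .
\]
Finally, \eqref{g1} with $p=n$ gives $\io E_0^n\le\eta^{n-1}\io v|\nabla\ln v|^{2n}\le CW^{2-n}\le C$.
\end{proof}

We can now prove the key estimate for radial solutions. It shows that $v$ is almost nondecreasing in $r=|x|$ on short intervals, whatever the size of $\chi v$.

\begin{lemma}\label{oneside}
Let $\Omega=B_R(0)$ and let the data be radial. Then
\[
\int_0^R\big(v_r(r,t)\big)_-^2\,dr\le CL^4\qquad\text{for all }t\in(0,T).
\]
In particular, $v(s,t)\ge v(r,t)-CL^2\sqrt{s-r}$ whenever $0\le r\le s\le R$.
\end{lemma}

\begin{proof}
\emph{Step 1: a differential inequality for a corrected gradient.} Put
\[
H(r,t):=r^{1-n}\int_0^rs^{n-1}h(s,t)\,ds,\qquad a:=\frac H\rho,\qquad y:=v_r+a .
\]
Then $|a|\le CL^2r$. By H\"older's inequality, $r^{1-n}\int_{B_r}E\le C\|E\|_{L^n(\Omega)}\le CL$. We integrate \eqref{ent} over $B_r$ and divide by $|\partial B_r|\,\rho(r,t)$. This is possible because $\rho$ is constant on $\partial B_r$, and it gives
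\begin{equation}\label{o1}
v\rho\,\omega_r\le\rho^{-1}H_t+CL^2(1+|v_r|).
\end{equation}
Since $uv=v\rho\omega+v\rho\Psi$, the second equation reads
\[
v_t=S-v\rho\omega,\qquad\text{where } S:=\Delta v-v\rho\Psi .
\]
Therefore
\[
v_{rt}=S_r-(1+\chi v)\rho\omega v_r-v\rho\,\omega_r,\qquad a_t=\rho^{-1}H_t-\chi aS+\chi av\rho\omega .
\]
On adding these identities and using \eqref{o1}, the term $H_t$ cancels:
\begin{equation}\label{o2}
y_t\ge S_r-\chi aS-\rho\omega\big\{(1+\chi v)v_r-\chi va\big\}-CL^2(1+|v_r|).
\end{equation}
Moreover $a_r+\frac{n-1}ra=\frac h\rho-\chi av_r$, so that
\begin{equation}\label{o3}
S=y_r+\frac{n-1}ry+S_0,\qquad S_0:=-\frac h\rho+\chi av_r-v\rho\Psi,\qquad |S_0|\le CL^2(1+|v_r|).
\end{equation}

\emph{Step 2: testing with the negative part.} Choose $c_2\ge1$ so large that $\Lambda:=c_2L^2$ satisfies $|a|\le\Lambda/2$, and let
\[
\zeta:=(-y-\Lambda)_+,\qquad X(t):=\int_0^R\zeta^2\,dr .
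\]
Since $v_r=0$ at $r=0$ and at $r=R$, the function $\zeta$ vanishes near both endpoints. On $\{\zeta>0\}$ we have $v_r=-\zeta-\Lambda-a$, and hence
\begin{equation}\label{o4}
v_r\le-\zeta-|a|,\qquad |v_r|\le\zeta+2\Lambda .
\end{equation}
On this set the braces in \eqref{o2} are therefore nonpositive. Thus the term containing $\omega$, which may be of order $W$, has a favorable sign. Multiplying \eqref{o2} by $-\zeta$ and integrating with respect to $dr$, we find
\[
\frac12X'\le\int_0^R\zeta_rS\,dr+\chi\int_0^R\zeta aS\,dr+C\Lambda\int_0^R\zeta(\zeta+\Lambda)\,dr .
\]
By \eqref{o3} and \eqref{o4}, on $\{\zeta>0\}$ we have
\[
S=-\zeta_r-\frac{n-1}r(\zeta+\Lambda)+S_0,\qquad |S_0|\le C\Lambda(\zeta+\Lambda).
\]
The singular term contributes to the first integral the amount
\[
-(n-1)\int_0^R\frac{\zeta_r(\zeta+\Lambda)}r\,dr=-(n-1)\int_0^R\frac{\frac12\zeta^2+\Lambda\zeta}{r^2}\,dr\le0 .
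\]
In the second integral we use $|a|+|a|/r\le C\Lambda$. Young's inequality then yields
\begin{equation}\label{o5}
X'+\int_0^R\zeta_r^2\,dr\le C\Lambda^2X+C\Lambda^4 .
\end{equation}

\emph{Step 3: absorption.} By \eqref{o4} and an integration by parts,
\[
\int_0^R\zeta^4\,dr\le-\int_0^R\zeta^3v_r\,dr=3\int_0^Rv\zeta^2\zeta_r\,dr\le3K\Big(\int_0^R\zeta^4\,dr\Big)^{\frac12}\Big(\int_0^R\zeta_r^2\,dr\Big)^{\frac12}.
\]
Hence $X^2\le9RK^2\int_0^R\zeta_r^2\,dr$, and \eqref{o5} implies $X'+cX^2\le C\Lambda^4$. Since $\zeta\le|v_r|$, \eqref{basic} gives $\limsup_{t\searrow0}X(t)\le C$. It follows that $X\le C\Lambda^2$ on $(0,T)$. As $(v_r)_-\le\zeta+2\Lambda$, the lemma is proved.
\end{proof}

This gives a weighted Poincar\'e inequality on the set of large densities.

\begin{lemma}\label{poinc}
Let $\Omega=B_R(0)$ and let the data be radial. There are constants $W_1$ and $C$ such that the following holds if $W\ge W_1$. For all $t\in(0,T)$ and all radial $f\in C^1(\bar\Omega)$ which vanish where $w(\cdot,t)\le W/2$,
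\[
\io v^2f^2\le CW^{-\frac1{4n}}\io\big(v|\nabla f|^2+vf^2\big).
\]
\end{lemma}

\begin{proof}
Let $\sigma:=W^{-1/(4n)}$. Let $I$ be a component of $\{r\in[0,R]:f(r)\ne0\}$, with endpoints $r_1<r_2$. The mass bound in \eqref{basic} gives $r_2^n-r_1^n\le C/W$, and thus $r_2-r_1\le CW^{-1/n}$. We claim that for large $W$,
\begin{equation}\label{p1}
r^{n-1}v(r)f(r)^2\le2^n(r_2-r_1)\int_Is^{n-1}vf_s^2\,ds\qquad\text{for all }r\in I\text{ with }v(r)\ge\sigma .
\end{equation}

Suppose first that $f(r_2)=0$. By Lemma \ref{oneside}, for $s\in[r,r_2]$ and large $W$,
\[
v(s)\ge v(r)-CL^2W^{-\frac1{2n}}\ge\tfrac12v(r).
\]
Thus \eqref{p1} follows from $f(r)^2\le(r_2-r_1)\int_r^{r_2}f_s^2\,ds$.

Otherwise $r_2=R$. For large $W$ we then have $r_1\ge R/2$, $f(r_1)=0$ and $r_2-r_1\le C/W$. By \eqref{g1} with $p=2$, $\|v_r\|_{L^4(R/2,R)}\le CW^{1/2}$. The oscillation of $v$ on $I$ is therefore at most $CW^{\frac12-\frac34}\le\sigma/2$. Now \eqref{p1} follows from $f(r)^2\le(r_2-r_1)\int_{r_1}^rf_s^2\,ds$ and $r\le2s$.

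Integrating \eqref{p1} and summing over the components, we obtain
\[
\int_{\{v\ge\sigma\}}vf^2\le CW^{-2/n}\io v|\nabla f|^2 .
\]
It remains to note that $v^2\le\sigma v+Kv\mathbf 1_{\{v\ge\sigma\}}$.
\end{proof}

\section{$L^\infty$ boundedness of $u_\eps$}\label{S4}

No symmetry is used in this section until its final lemma. We normalize $z:=w/W\in(0,1]$, and for $k\in[\frac12,1)$ we set
\[
g_k:=(z-k)_+,\qquad f_k:=g_k^2,\qquad A_k:=\{z>k\}\subset\Omega\times(0,T),\qquad Y(k):=W\iint_{A_k}v .
\]
Since $z(\cdot,0)\le\frac14$, the function $g_k$ vanishes near $t=0$. Since $u\ge W/2$ on $A_k$, \eqref{basic} gives
\begin{equation}\label{Yb}
Y(k)\le C .
\end{equation}
Our goal is the following criterion.

\begin{proposition}\label{crit}
Let $\Omega$ be any smoothly bounded convex domain, and let $\kappa\in(0,1]$ and $M>0$. There is $W_*=W_*(\Omega,\chi,\ell,K,\kappa,M)$ such that $W\le W_*$ whenever
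\begin{equation}\label{H}
\iint v^2f_k^2\le MW^{-\kappa}\iint\big(v|\nabla f_k|^2+vf_k^2\big)\qquad\text{for all }k\in[\tfrac12,1).
\end{equation}
\end{proposition}

We fix an integer $p\ge n+2$, to be specified later, and let $\theta=1-\frac1p$. By \eqref{Yb} we have $Y(k)\le CY(k)^\theta$. According to \eqref{weq}, every Lipschitz function $\varphi$ on $\Omega$ satisfies
\begin{equation}\label{test}
\io\rho z_t\varphi=-W\io v\rho^2z\nabla z\cdot\nabla\varphi+\chi\io\nabla v\cdot\nabla(\rho z\varphi)+\io\rho vz(\ell+\chi u)\varphi .
\end{equation}

\begin{lemma}\label{energy}
For all $k\in[\frac12,1)$,
\begin{equation}\label{en}
\sup_{0\le t\le T}\io g_k^2+\iint_{A_k}\Big(Wv|\nabla z|^2+Wv+\frac{|\nabla v|^2}v\Big)\le CY(k)^\theta .
\end{equation}
Moreover, for $\frac12\le k<k'<1$,
\begin{equation}\label{super}
Y(k')\le CW(k'-k)^{-2-\frac4n}\,Y(k)^{1+\frac1n}.
\end{equation}
\end{lemma}

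\begin{proof}
Write $g=g_k$. We have $\frac12\frac d{dt}\io\rho g^2=\io\rho z_tg+\frac\chi2\io\rho g^2(\Delta v-uv)$. We use \eqref{test} with $\varphi=g$ and integrate by parts in the last term. As $z\ge\frac12$ on $A_k$ and $\rho\ge1$, this gives
\[
\frac12\frac d{dt}\io\rho g^2+\frac W2\io v|\nabla g|^2\le C\int_{\{z>k\}}\big(|\nabla v||\nabla g|+|\nabla v|^2+Wv\big).
\]
By Young's inequality, the right-hand side is at most
\[
\frac W4\io v|\nabla g|^2+C\int_{\{z>k\}}\Big(\frac{|\nabla v|^2}v+Wv\Big).
\]
Integration in time and \eqref{g2} with $\xi=\mathbf 1_{A_k}$ yield \eqref{en}.

By H\"older's inequality, the Sobolev inequality and \eqref{en},
\[
\iint vg^{2+\frac4n}\le C\Big(\sup_t\io g^2\Big)^{\frac2n}\int_0^T\|\sqrt v\,g\|_{W^{1,2}(\Omega)}^2\,dt\le CY(k)^{\theta(1+\frac2n)}.
\]
Since $p\ge n+2$, we have $\theta(1+\frac2n)\ge1+\frac1n$. In view of \eqref{Yb}, and of $g\ge k'-k$ on $A_{k'}$, this proves \eqref{super}.
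\end{proof}

Because of the factor $W$, inequality \eqref{super} is useful only after $Y$ has been shown to be smaller than a large negative power of $W$. The next two lemmas provide this.

With $\mu$ from Lemma \ref{time}, let $\lambda:=4\mu$, which is a constant multiple of $W$. For fixed $k$ we write $f=f_k\in C^1(\bar\Omega\times[0,T])$ and define
\[
F(x,t):=\lambda\int_t^Te^{-\lambda(s-t)}f(x,s)\,ds .
\]
Then $0\le F\le1$, $F(\cdot,T)=0$ and $F_t=\lambda(F-f)$. By Jensen's inequality and Lemma \ref{time}, for $j\in\{1,2\}$,
\begin{equation}\label{jensen}
v(x,t)^jF(x,t)^2\le C\lambda\int_t^Te^{-\frac\lambda2(s-t)}v(x,s)^jf(x,s)^2\,ds .
\end{equation}
The same holds with $|\nabla F|$ and $|\nabla f|$ in place of $F$ and $f$. Consequently
\begin{equation}\label{transfer}
\iint v^jF^2\le C\iint v^jf^2\quad(j=1,2),\qquad \iint v|\nabla F|^2\le C\iint v|\nabla f|^2 .
\end{equation}
We combine this with \eqref{en}, and with \eqref{g2} for $\xi=F^2$, to obtain
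\begin{equation}\label{enF}
\iint\Big(Wv|\nabla F|^2+WvF^2+\frac{|\nabla v|^2}vF^2\Big)\le CY(k)^\theta .
\end{equation}

The point of the following estimate is that its left-hand side carries no weight $v$.

\begin{lemma}\label{half}
We have $\displaystyle W\iint(f-F)^2\le CY(k)^\theta$.
\end{lemma}

\begin{proof}
Since $(f-F)_t=f_t+\lambda(f-F)$,
\[
\frac12\frac d{dt}\io\rho(f-F)^2=\lambda\io\rho(f-F)^2+\io\rho f_t(f-F)+\frac\chi2\io\rho(\Delta v-uv)(f-F)^2 .
\]
As $F(\cdot,T)=0$, it follows that
\[
\lambda\iint\rho(f-F)^2\le\frac12\io(\rho f^2)(\cdot,T)+\Big|\iint\rho f_t(f-F)\Big|+\frac\chi2\Big|\iint\rho(\Delta v-uv)(f-F)^2\Big| .
\]
The first term on the right is at most $CY(k)^\theta$ by \eqref{en}.

The second term equals $|\iint\rho z_t\varphi|$ with $\varphi:=2g_k(f-F)$. Here $|\varphi|\le\mathbf 1_{A_k}$ and $|\nabla\varphi|\le C(|\nabla z|+|\nabla F|)\mathbf 1_{A_k}$ almost everywhere. By \eqref{test} and Young's inequality, this term is at most
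\[
C\iint_{A_k}\Big(Wv|\nabla z|^2+Wv|\nabla F|^2+\frac{|\nabla v|^2}v+Wv\Big).
\]

After an integration by parts, the third term is at most
\[
C\iint\Big\{v|\nabla(f-F)|^2+\Big(\frac{|\nabla v|^2}v+Wv\Big)(f^2+F^2)\Big\}.
\]
By \eqref{en} and \eqref{enF}, both expressions are at most $CY(k)^\theta$.
\end{proof}

We now use that consumption is fast on $A_k$.

\begin{lemma}\label{gain}
For all $\frac12\le k<k'<1$ and all $\sigma\in(0,1)$,
\[
(k'-k)^4\,Y(k')\le C\big(\sigma+W^{-\frac12}\big)Y(k)^\theta+\frac C\sigma\,W\iint v^2f_k^2 .
\]
\end{lemma}

\begin{proof}
Put $Z:=W\iint vf^2$ and $D:=W\iint v(f-F)^2$. Then $(k'-k)^4Y(k')\le Z$. Since $u\ge W/2$ wherever $f\ne0$, and since $u\le CW$ everywhere,
\begin{equation}\label{ga1}
Z\le2\iint uvf^2\le4\iint uvF^2+CD .
\end{equation}
Testing the second equation of \eqref{sys} with $F^2$ gives
\begin{equation}\label{ga2}
\iint uvF^2=\io v_0F(\cdot,0)^2-2\iint F\nabla v\cdot\nabla F+2\lambda\iint vF(F-f).
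\end{equation}
We estimate the three terms in turn. By $v_0\le Kv_0^2$ and \eqref{jensen},
\[
\io v_0F(\cdot,0)^2\le CW\iint v^2f^2 .
\]
By \eqref{enF},
\[
\Big|\iint F\nabla v\cdot\nabla F\Big|\le\Big(\iint\frac{|\nabla v|^2}vF^2\Big)^{\frac12}\Big(\iint v|\nabla F|^2\Big)^{\frac12}\le CW^{-\frac12}Y(k)^\theta .
\]
By \eqref{transfer}, the last term in \eqref{ga2} is at most $C\sqrt{ZD}$. Inserting these bounds in \eqref{ga1} and absorbing $Z$, we arrive at
\[
Z\le CW\iint v^2f^2+CW^{-\frac12}Y(k)^\theta+CD .
\]
Finally we use $v\le\sigma+v^2/\sigma$. Lemma \ref{half} and \eqref{transfer} give
\[
D\le\sigma W\iint(f-F)^2+\frac{2W}\sigma\iint v^2(f^2+F^2)\le C\sigma Y(k)^\theta+\frac C\sigma W\iint v^2f^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Choose the integer $p\ge4(n+1)/\kappa$, so that in particular $p\ge n+2$. By \eqref{H} and \eqref{en} we have $W\iint v^2f_k^2\le CW^{-\kappa}Y(k)^\theta$. Lemma \ref{gain} with $\sigma=W^{-\kappa/2}$ therefore yields
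\[
Y(k')\le C(k'-k)^{-4}\,W^{-\kappa/2}\,Y(k)^\theta\qquad\text{for }\tfrac12\le k<k'<1 .
\]
We apply this $p$ times, along the levels $\frac12+\frac i{4p}$, $i=0,\dots,p$, starting from \eqref{Yb}. Since $1+\theta+\dots+\theta^{p-1}=p(1-\theta^p)\ge p/2$, we obtain
\begin{equation}\label{small}
Y(\tfrac34)\le CW^{-\kappa p/4}\le CW^{-n-1}.
\end{equation}

Next let $y_j:=Y(\frac78-2^{-j-3})$ for $j\ge0$. By \eqref{super}, $y_{j+1}\le CWb^jy_j^{1+1/n}$ with $b=2^{2+4/n}$. If $W$ exceeds a suitable constant $W_*$, then \eqref{small} implies $y_0\le(CW)^{-n}b^{-n^2}$. By (F4) we then have $Y(\frac78)=0$. As $v>0$, this means that $z\le\frac78$ in $\bar\Omega\times[0,T]$, which contradicts $\max z=1$. Hence $W\le W_*$.
\end{proof}

\begin{lemma}\label{Linf}
Let $\Omega=B_R(0)$. There is $B_0=B_0(n,R,\chi,\ell,K)$ such that for all radial $(u_0,v_0)\in\DK$ and all $\eps\in(0,1)$, we have $T_{\max,\eps}=\infty$ and $u_\eps\le B_0$ in $\Omega\times(0,\infty)$.
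\end{lemma}

\begin{proof}
Let $T<T_{\max,\eps}$. If $W\ge\max\{4(K+1),W_1\}$, then Lemma \ref{poinc} shows that \eqref{H} holds with $\kappa=\frac1{4n}$, so that $W\le W_*$. In any case
\[
u_\eps\le B_0:=e^{\chi K}\max\{4(K+1),W_1,W_*\}\qquad\text{in }\Omega\times(0,T).
\]
Since $T$ is arbitrary, the claim follows from Lemma \ref{local}.
\end{proof}

\section{Passage to the limit and proof of the main result}\label{S5}

The remaining arguments need no symmetry. The change of the time variable used below goes back to \cite{W21}; see also \cite[Section 6]{Le1}.

\begin{lemma}\label{cons}
Let $(u_0,v_0)\in\DK$, $\eps\in(0,1)$ and $T<T_{\max,\eps}$, and suppose that $u_\eps\le B_1$ in $\Omega\times(0,T)$. There are $C,c,\gamma>0$, depending only on $\Omega,\chi,\ell,K$ and $B_1$, such that for all $x,x'\in\bar\Omega$ and $s,t\in[0,T]$,
\begin{gather}
v_\eps(x,t)\ge\tfrac1Ke^{-B_1t},\qquad \|v_\eps(\cdot,t)\|_{W^{1,\infty}(\Omega)}\le Ce^{-ct},\qquad \int_0^T\!\!\io v_\eps|\nabla u_\eps^2|^2\le C,\label{c1}\\
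|u_\eps(x,t)-u_\eps(x',s)|\le C\big(|x-x'|+|e^{-ct}-e^{-cs}|\big)^\gamma .\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
We drop $\eps$ and put $m(t):=\io v(\cdot,t)$. The lower bound for $v$ follows by comparison. For $t\ge1$ we have
\[
e^{-B_1}e^\Delta v(\cdot,t-1)\le v(\cdot,t)\le e^\Delta v(\cdot,t-1),
\]
and the kernel of $e^\Delta$ lies between two positive constants. For $t\le1$ we have $e^{-B_1}/K\le v\le K$. Hence
\begin{equation}\label{harn}
m(t)/C\le v(x,t)\le Cm(t)\qquad\text{for all }x\in\bar\Omega\text{ and }t\in[0,T].
\end{equation}
By \eqref{basic} and \eqref{harn}, $m'=-\io uv\le-cm$. Thus $\|v(\cdot,t)\|_{L^\infty(\Omega)}\le Ce^{-ct}$. Duhamel's formula on $(\max\{t-1,0\},t)$ gives the same bound for $\nabla v$. Testing the first equation with $u^2$, we find
\[
\frac13\frac d{dt}\io u^3+\io u^2v|\nabla u|^2\le\chi^2\io u^4v|\nabla v|^2+\ell\io u^3v\le Cm(t),
\]
which completes the proof of \eqref{c1}.

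In the variable $\tau(t):=\int_0^tm\le C$, the first equation reads
\[
u_\tau=\nabla\cdot\Big(\frac vm\,u\nabla u-\chi\frac vm\,u^2\nabla v\Big)+\ell\frac vm\,u .
\]
By \eqref{harn} and \eqref{c1}, (F3) applies. Since $|\tau(t)-\tau(s)|\le C|e^{-ct}-e^{-cs}|$, we obtain \eqref{c2}.
\end{proof}

\begin{lemma}\label{conv}
Let $(u_{0j},v_{0j})\in\DK$ converge uniformly to $(u_0,v_0)$, and let $\eps_j\to0$. Suppose that the corresponding regularized solutions $(u_j,v_j)$ exist and satisfy $u_j\le B_1$ on $[0,T_j)$, where $T_j\to T_\infty\in(0,\infty]$. Then a subsequence converges, locally uniformly in $\bar\Omega\times[0,T_\infty)$, to the weak solution $(u,v)$ of \eqref{sys} in $\Omega\times(0,T_\infty)$. This solution satisfies \eqref{c1} and \eqref{c2}, and $v\in C^{2,1}(\bar\Omega\times(0,T_\infty))$.
\end{lemma}

\begin{proof}
By Lemma \ref{cons} and linear parabolic theory \cite{LSU}, the sequences $(u_j)$ and $(v_j)$ are locally equicontinuous in $\bar\Omega\times[0,T_\infty)$. Moreover, $(v_j)$ is locally bounded in $C^{2+\gamma',1+\gamma'/2}(\bar\Omega\times(0,T_\infty))$ for some $\gamma'>0$.

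Along a subsequence, $u_j\to u$ and $v_j\to v$ locally uniformly, and $\nabla v_j\to\nabla v$ pointwise and boundedly. By \eqref{c1} we may also assume that $\nabla u_j^2\rightharpoonup\nabla u^2$ in $L^2_{loc}(\bar\Omega\times[0,T_\infty))$. These properties allow us to pass to the limit in the identities of Definition \ref{def} and in \eqref{c1} and \eqref{c2}. Uniqueness is (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{Linf}, we may apply Lemma \ref{conv} with fixed data, $T_j=\infty$ and $B_1=B_0$. The estimate \eqref{bd} follows from $u\le B_0$ and \eqref{c1}.
\end{proof}

\section{Large time behavior and non-symmetric perturbations}\label{S6}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{c2}, $u(\cdot,t)$ converges uniformly to a H\"older continuous function $u_\infty$, and $\|u(\cdot,t)-u_\infty\|_{L^\infty(\Omega)}\le Ce^{-c\gamma t}$. The decay of $v$ is contained in \eqref{c1}. The formula for $\io u_\infty$ holds because $\io u+\ell\io v$ is constant in time.
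\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $B_0\ge K$ be as in Lemma \ref{Linf}. We claim that there is $\delta\in(0,1)$ such that $u_\eps<B_0+1$ on $[0,T_{\max,\eps})$ for all $\eps\le\delta$ and all data as in the theorem. Given this, Lemma \ref{local} yields $T_{\max,\eps}=\infty$, and the proofs of Theorems \ref{thm1} and \ref{thm2} apply unchanged.

Suppose that the claim fails. Then there are $\eps_j\to0$, data $(u_{0j},v_{0j})\in\DK$ whose distance from the radial elements of $\DK$ tends to zero, and first times $T_j<\infty$ at which $\max_{\bar\Omega}u_j(\cdot,T_j)=B_0+1$. By \eqref{c2} with $B_1=B_0+1$, the $T_j$ are bounded away from zero. Passing to a subsequence, we may assume that $T_j\to T_\infty\in(0,\infty]$ and that the data converge uniformly to a radial pair in $\DK$.

Put $\tilde u_j(x,t):=u_j(x,\min\{t,T_j\})$. By \eqref{c2}, these functions are equicontinuous on the compact set $\bar\Omega\times[0,\infty]$. A subsequence therefore converges uniformly to a continuous function $\tilde u$ with $\max\tilde u=B_0+1$, and $\tilde u$ is independent of $t$ for $t\ge T_\infty$.

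By Lemma \ref{conv} and (F1), for $t<T_\infty$ the function $\tilde u$ coincides with the first component of the solution from Theorem \ref{thm1}, which is bounded by $B_0$. Hence $\tilde u\le B_0$ everywhere, a contradiction.
\end{proof}

\end{document}
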